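# Completing the square in the critical polynomial of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzini proved that, for a connected graph $G$, every non-negative integer is the determinant of a positive semidefinite matrix $\operatorname{Diag}(a)-A_G$ with cyclic associated group. He also gave conditions under which all $a_i$ can be taken to be at least $2$. We prove this theorem in full from one identity, completing the square over $\mathbb Z$, without quoting any other result. We then give short proofs of his two companion theorems. The second, a density theorem, is proved here for every connected graph and every lower bound on the $a_i$. This answers a question of Lorenzini.

## 1. Introduction

Graphs are finite and loopless. Multiple edges are allowed unless the graph is called simple, and degrees count edges with multiplicity. Throughout, $G$ is connected, has $n\ge2$ vertices, and has adjacency matrix $A_G$. For $a\in\mathbb Z^n$ put
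$$M_G(a)=\operatorname{Diag}(a_1,\dots,a_n)-A_G .$$
The determinant $d_G(a)$ of this matrix is the *critical polynomial* of $G$.

Following [L], let $V_G(r)$ be the set of integers $m\ge0$ for which some $M=M_G(a)$, with all $a_i\ge r$, has these three properties:

- $\det M=m$;
- $M$ is positive definite if $m>0$, and positive semidefinite of rank $n-1$ if $m=0$;
- the torsion subgroup $\Phi_M$ of $\operatorname{coker}M=\mathbb Z^n/M\mathbb Z^n$ is cyclic.

Requiring only the first property defines the set $V_{d_G}(r)\supseteq V_G(r)$.

The main theorem is the following.

**Theorem 1** ([L, Theorem 1.1]).

(a) $V_G(1)=\mathbb Z_{\ge0}$.

(b) Suppose that $G$ has a proper connected induced subgraph $H$ with $1\in V_H(2)$.

- (i) Then $V_G(2)\supseteq\mathbb Z_{>0}$.
- (ii) If, moreover, some vertex $v\notin H$ has degree at least $2$ and $G-v$ is connected, then $V_G(2)=\mathbb Z_{\ge0}$.

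In [L], induced subgraphs are proper by definition, and $n\ge2$ is implicit. Part (ii) is stated there for $G$ built from $H$ by successively adding vertices of degree at least $2$. That hypothesis implies ours: take $v$ to be the last vertex added.

There are two companion theorems. The *pan* $C_k^+$, for $k\ge 3$, is a $k$-cycle with one pendant vertex. The *diamond* is $K_4$ minus an edge.

**Theorem 2** ([L, Theorem 1.2]). If $G$ is simple, then $V_G(2)\supseteq\mathbb Z_{>0}$, except possibly when $G$ is a tree, a cycle, a complete bipartite graph, a complete graph $K_n$ with $n\le13$, a pan $C_k^+$ with $k\le7$, or the diamond.

**Theorem 3.** For every connected graph $G$ and every $r\ge1$, the set $V_G(r)$ has natural density $1$.

### Previous work

The only earlier proofs of Theorems 1 and 2 that I know are those in [L]. Theorem 1 comes with a corollary: every connected graph has an arithmetical structure with trivial group. The papers [ADGL1, ADGL2] quote this from [L], and [ADGL1] gives explicit constructions for stars and complete graphs.

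On density, Lorenzini gave a sufficient condition for $V_{d_G}(2)$ to have density $1$ [L, Theorem 4.2]. He verified it for Dynkin and extended Dynkin diagrams, stars and extended stars, cycles, pans, the diamond, $K_n$, $K_{2,n}$ and $K_{3,n}$ [L, Theorem 1.3]. He asked whether $V_{d_G}(2)$ always has density $1$.

### What is new

**Theorem 1.** We keep Lorenzini's strategy of adding one vertex at a time, and we arrive at the same matrices. His proof [L, 2.1, 2.7–2.9] establishes their properties separately, using:

- an adjugate expansion for the determinant;
- positivity of the inverse of an irreducible nonsingular $M$-matrix, quoted from [P], to bound the new diagonal entry;
- the determinant test for positive definiteness;
- the description of the Smith normal form by gcds of minors, for cyclicity;
- a separate argument for $m=0$, which invokes the formula $\operatorname{adj}M=|\Phi_M|RR^{T}$ from the theory of arithmetical graphs [L89].

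None of these is needed. Completing the square is here a change of basis over $\mathbb Z$, so it gives the determinant, the definiteness and the cokernel at once, for $m=0$ and $m>0$ alike. Parts (a) and (b)(i) do not even use the signs of the off-diagonal entries. Section 2 contains the whole proof.

**Theorem 2.** We use the same subgraphs as [L], and shorten the classification [L, Theorem 3.6] to a single maximal-subgraph argument.

**Theorem 3.** This statement is new, as far as I know. It contains [L, Theorems 1.3 and 4.2] and answers Lorenzini's question. Dirichlet's theorem and the final sieve are used as in [L]. The family-by-family determinant computations are replaced by one inequality, $0<c<1$.

## 2. Proof of Theorem 1

Let $N$ be a positive definite symmetric matrix and $s\neq0$ a vector. Put
$$w=N^{-1}s,\qquad c=s^Tw=w^TNw>0 .$$
Completing the square gives the classical Schur complement identity, which is checked by multiplying out:
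$$
M:=\begin{pmatrix}N&-s\\-s^T&a\end{pmatrix}
=U^T\begin{pmatrix}N&0\\0&a-c\end{pmatrix}U,
\qquad
U=\begin{pmatrix}I&-w\\0&1\end{pmatrix}.
\tag{1}
$$
Below, $N$ is the matrix of the vertices treated so far. The entry $s_i$ counts the edges from the next vertex to the $i$-th one, and $a$ is the next diagonal entry.

**Parts (a) and (b)(i).** For (a), let $H$ be a single vertex and start with $N=(1)$. For (b), start with a matrix $N$ witnessing $1\in V_H(2)$. Since $G$ is connected, we can add the remaining vertices one at a time so that each has an earlier neighbour. Thus $s\ne0$ at every step.

Suppose that the current $N$ is positive definite of determinant $1$. Then $w$ is integral, so $c$ is a positive integer. Given an integer $m\ge0$, set
$$a=c+m .$$
Both $U$ and $N$ are integer matrices of determinant $1$. So (1) shows that $M$ has determinant $m$ and cokernel $\mathbb Z/m\mathbb Z$. It also shows that $M$ is positive definite if $m>0$, and positive semidefinite of corank $1$ if $m=0$.

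Take $m=1$ at every step but the last, so that the process can continue. At the last step take any desired $m\ge0$. The last diagonal entry is at least $1+m$, and every other new diagonal entry is at least $2$. This proves (a) and (b)(i).

**Part (b)(ii).** Since $G-v$ is connected, we may add $v$ last. Take $m=0$ at that step, so that $a=c$. It suffices to show that $c\ge\deg v$.

By (1), the quadratic form of $M$ is $Q(x,t)=(x-tw)^TN(x-tw)$. Let $|w|$ be the entrywise absolute value of $w$. The off-diagonal entries of $M$ are non-positive, so
$$Q(|w|,1)\le Q(w,1)=0 .$$
As $N$ is positive definite, this forces $|w|=w$. Hence $s_i=(Nw)_i\le N_{ii}w_i$, so the integer $w_i$ is at least $1$ whenever $s_i>0$. Therefore
$$c=\sum_i s_iw_i\ \ge\ \sum_i s_i=\deg v. \qquad\blacksquare$$

**Remark.** This also gives the arithmetical structure with trivial group of [L, Corollary 2.10]. Take $m=0$ in (a). Then $\operatorname{coker}M\cong\mathbb Z$, so $\Phi_M$ is trivial. The primitive vector $R=(w,1)$ satisfies $MR=0$, and it is non-negative by the argument for (b)(ii). If $R$ vanished at a vertex, then $MR=0$ would force it to vanish at all neighbours of that vertex, and hence everywhere. So $R$ is positive.

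The passage from $w$ to $|w|$ is a standard device in the theory of Coxeter graphs; see [H, §2.6].

## 3. Proof of Theorem 2

Call a connected graph $H$ a *seed* if $1\in V_H(2)$. By Theorem 1(b)(i), it suffices to find a seed as a proper induced subgraph of $G$. Let $E_8$ be the path on seven vertices with a pendant vertex attached to the third.

**Lemma 4.** If $G$ is simple and no set of its vertices induces a pan or a diamond, then $G$ is a tree, a cycle, a complete graph or a complete bipartite graph.

*Proof.* Suppose that $G$ is not a tree, and let $g$ be its girth. Choose a subgraph $K$ as follows:

- if $g=3$, a maximal clique containing a triangle;
- if $g=4$, a maximal complete bipartite subgraph whose sides $X,Y$ both have at least two vertices;
- if $g\ge5$, a shortest cycle.

In each case $K$ is induced. We claim that $K=G$. If not, some vertex $v\notin K$ has a neighbour $x\in K$.

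If $g=3$, maximality gives $x'\in K$ not adjacent to $v$. Then $v,x,x'$ and any third vertex of $K$ induce $C_3^+$ or a diamond.

If $g=4$, say $x\in X$. As there are no triangles, $v$ has no neighbour in $Y$. Maximality gives $x'\in X$ not adjacent to $v$. Then $v,x,x'$ and two vertices of $Y$ induce $C_4^+$.

If $g\ge5$, a second neighbour of $v$ in $K$ would give a cycle of length at most $\lfloor g/2\rfloor+2<g$. So $K$ and $v$ induce $C_g^+$.

Each case contradicts the hypothesis. $\blacksquare$

The following seeds all appear in [L]. The numerical example for $K_{13}$ is due to Girgensohn [BV, p. 8] and is quoted in [L]. We verify it too, for completeness.

**Lemma 5.** The pans, $E_8$, the diamond and $K_{13}$ are seeds.

*Proof.* The Gram matrix of a basis of Euclidean space of determinant $\pm1$ is positive definite of determinant $1$. Put $\alpha_i=e_i-e_{i+1}$. The vectors $\alpha_1,\dots,\alpha_k\in\mathbb R^{k+1}$ have the Gram matrix of a path with diagonal $(2,\dots,2)$. For any $z\in\mathbb R^{k+1}$, the determinant $\det(\alpha_1,\dots,\alpha_k,z)$ is, up to sign, the sum of the coordinates of $z$.

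*The pan $C_k^+$.* Take $z=e_{k+1}-e_1-e_2$. Its coordinate sum is $-1$ and $z\cdot z=3$. We have $z\cdot\alpha_i=-1$ for $i\in\{2,k\}$, and $z\cdot\alpha_i=0$ otherwise.

*The tree $E_8$.* Take $k=7$ and $z=\frac12(-1,-1,-1,1,1,1,1,1)$. Its coordinate sum is $1$ and $z\cdot z=2$. We have $z\cdot\alpha_3=-1$, and $z\cdot\alpha_i=0$ otherwise.

*The diamond.* The vectors $\alpha_1,\ \alpha_2,\ (-1,0,1,1),\ (0,0,1,-2)$ have determinant $-1$ and squared lengths $2,2,3,5$. The first and last are orthogonal, and every other pair has inner product $-1$.

*The graph $K_{13}$.* With $a_i=y_i-1$, the matrix is $\operatorname{Diag}(y)$ minus the all-ones matrix. Put $P_k=y_1\cdots y_k$. The leading principal minors are $D_k=P_k\bigl(1-\sum_{i\le k}1/y_i\bigr)$, so
$$D_k=y_kD_{k-1}-P_{k-1},\qquad D_0=P_0=1 .$$
Take $y_1,\dots,y_{11}$ to be
$$3,\ 4,\ 5,\ 7,\ 29,\ 41,\ 67,\ 89701,\ 230865947737,\ 5726348063558735709083,$$
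$$172509500849902989281836693100308633431804359,$$
and put $y_{12}=(P_{11}+61699)/1597$ and $y_{13}=(P_{12}+1)/61699$. The minors $D_1,\dots,D_{13}$ are then
$$2,\ 5,\ 13,\ 31,\ 479,\ 7459,\ 373,\ 13,\ 121,\ 23,\ 1597,\ 61699,\ 1 .$$
So the matrix is positive definite of determinant $1$, and all $a_i\ge2$.

The number $y_{12}$ is an integer because $P_{11}\equiv584 \pmod{1597}$ and $584+61699=39\cdot1597$. Next, $61699=11\cdot71\cdot79$ is coprime to $1597$, and $P_{11}\equiv8,6,46$ modulo $11,71,79$ respectively. Hence
$$1597\,(P_{12}+1)\equiv P_{11}^2+1597\equiv0\pmod{61699},$$
so $y_{13}$ is an integer too. $\blacksquare$

*Proof of Theorem 2.* Suppose that $G$ is not one of the listed exceptions. If $G$ is complete, it properly contains $K_{13}$. If $G=C_k^+$, then $k\ge8$, and the pendant vertex together with seven suitable consecutive vertices of the cycle induces a proper subgraph $E_8$. Otherwise Lemma 4 gives an induced pan or diamond, which is proper because $G$ is neither. In each case Lemma 5 and Theorem 1(b)(i) apply. $\blacksquare$

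## 4. Proof of Theorem 3

We use identity (1) and Dirichlet's theorem in the following form [S, Chapter VI, §4]: *if $\gcd(b,q)=1$, the sum of the reciprocals of the primes congruent to $b$ modulo $q$ diverges.*

Order the vertices so that each one after the first has an earlier neighbour. Let $\Delta$ be the maximum degree of $G$. Since $V_G(r)$ shrinks as $r$ grows, we may assume that $r>\Delta^2+\Delta$. All diagonal entries below are at least $r$.

**The basic inequality.** Let $1\le k<n$. Let $N$ be the matrix of the first $k$ vertices, and let $M$ in (1) be that of the first $k+1$. The inequality $2x_ix_j\le x_i^2+x_j^2$ gives $x^TNx\ge(r-\Delta)\|x\|^2$. So every eigenvalue of $N$ exceeds $\Delta^2$. Since $0<\|s\|\le\Delta$, we get
$$0<c=s^TN^{-1}s<1 .$$
Suppose that $\det N=p$ is prime. By (1), for every integer $a\ge r$ the matrix $M$ is positive definite and
$$\det M=pa-b,\qquad\text{where } b=pc \text{ and } 0<b<p. \tag{2}$$
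Here $b$ is an integer because $\det M$ is. So, as $a$ varies, $\det M$ runs through all sufficiently large members of a *non-zero* residue class modulo $p$.

**These matrices have cyclic cokernel.** Deleting the last coordinate identifies $(\operatorname{coker}M)/\langle e_{k+1}\rangle$ with $(\operatorname{coker}N)/\langle s\rangle$. The order of this group divides both $pa-b$ and $p$, so it is $1$. Thus $e_{k+1}$ generates $\operatorname{coker}M$.

**Many primes occur.** Let $\mathcal P_k$ be the set of primes that occur as the determinant of the matrix of the first $k$ vertices, for some diagonal with entries at least $r$. The set $\mathcal P_1$ consists of all primes $p\ge r$. If $\mathcal P_k$ is non-empty, then (2) and Dirichlet's theorem show that $\mathcal P_{k+1}$ has divergent reciprocal sum. By induction,
$$\sum_{p\in\mathcal P_{n-1}}\frac1p=\infty .$$

**The sieve.** Take $k=n-1$. We have shown that, for each $p\in\mathcal P_{n-1}$, the set $V_G(r)$ contains all sufficiently large members of some residue class modulo $p$. Let $F\subset\mathcal P_{n-1}$ be finite. By the Chinese remainder theorem, the complement of $V_G(r)$ in $\mathbb Z_{\ge0}$ has upper density at most
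$$\prod_{p\in F}\Bigl(1-\frac1p\Bigr)\le\exp\Bigl(-\sum_{p\in F}\frac1p\Bigr).$$
The right side can be made arbitrarily small. $\blacksquare$

Lorenzini also asks whether the complement of $V_{d_G}(2)$ is finite for most graphs. Theorem 3 does not decide finiteness for any of the exceptional graphs of Theorem 2.
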